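\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Polyhedral global Okounkov bodies of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setlength{\parskip}{.08in}

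\section*{Introduction}

A flag of subvarieties on a projective variety $X$ of dimension $n$ turns each big divisor into a convex body in $\RR^n$. Lazarsfeld and Musta\c t\u a \cite{LM} proved that these bodies are the fibres of one closed convex cone
\[
\Delta(X)\ \subseteq\ \RR^n\times N^1(X)_{\RR},
\]
the global Okounkov body. On a smooth toric variety with an invariant flag, this cone is rational polyhedral. The first of their open problems \cite[Problem 7.1]{LM} asks whether every smooth Fano variety, or even every Mori dream space, has an admissible flag with the same property. The choice of flag matters: K\"uronya, Lozovanu and Maclean \cite{KLM} found non-polyhedral Okounkov bodies already on $\PP^2\times\PP^2$.

We answer the question for Fano varieties of dimension three.

\begin{theoremalpha}\label{A}
Every smooth complex Fano threefold $X$ has an admissible flag for which $\Delta(X)$ is a rational polyhedral cone.
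\end{theoremalpha}

\noi The statement covers every member of each of the $105$ families, and the proof does not use their classification. It is the first case of the following result, in which $X$ may be singular and need not be uniruled. Call a polyhedral cone a \emph{pyramid} over one of its facets if exactly one extremal ray lies outside that facet.

\begin{theoremalpha}\label{B}
Let $X$ be a Mori dream space of dimension three. Assume one of the following:
\begin{enumerate}
\item[(i).] every movable divisor on $X$ is nef;
\item[(ii).] $X$ has Picard number two;
\item[(iii).] the movable cone of $X$ is a pyramid over a facet containing no big class.
\end{enumerate}
Then $\Delta(X)$ is rational polyhedral for some admissible flag on $X$.
\end{theoremalpha}

\noi In (ii) and (iii) there may be any number of flips and flops. Case (i) comes from a criterion that is valid in all dimensions.

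\begin{theoremalpha}\label{C}
Let $X$ be a Mori dream space of dimension $n\ge2$ on which every movable divisor is nef. Suppose that some elementary contraction of $X$ maps some prime divisor onto a curve or a point. Then $\Delta(X)$ is rational polyhedral for some admissible flag on $X$.
\end{theoremalpha}

These results fall short of a full solution of the problem. We neither prove nor disprove the statement for all Fano varieties of dimension $n\ge4$. In \S\ref{Questions} we give a simple family on which the method stops.

Several cases were known. Okawa \cite{Okawa} treated Mori dream surfaces. Schmitz and Sepp\"anen treated surfaces with rational polyhedral effective cone and certain homogeneous threefolds \cite{SS1}, as well as Bott--Samelson varieties \cite{SS2}. For spherical varieties see \cite{PS}. Anderson, K\"uronya and Lozovanu \cite{AKL} showed that a single big divisor with finitely generated section ring has a rational simplex as an Okounkov body, for a flag that depends on the divisor. Postinghel and Urbinati \cite{PU} approach the problem through flags on a birational model of $X$. Our flags lie on $X$ itself, and we do not use their work.

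The closest antecedent of our argument is the induction along the flag in \cite{Okawa} and \cite{SS2}, where the members of the flag are again Mori dream spaces. We keep the first step of that induction and drop this requirement. The surface $S$ in our flag may be irregular, and we know nothing about most of its effective cone. To compute an Okounkov body on $S$, however, one only subtracts multiples of the next member $Z$ of the flag. We choose $S$ so that one part of the boundary of its effective cone is understood. We then choose $Z$ in the opposite extremal class, so that subtracting $Z$ always leads to that part of the boundary. The device of cutting a flag by divisors proportional to a given class appears in \cite{AKL}, and Wilms \cite{Wilms} uses it to obtain additivity of Okounkov bodies on two-dimensional cones of ample classes.

The paper is organized as follows. Section \ref{Reduction} reduces the problem on a Mori dream space to a problem on one divisor. Theorems \ref{C}, \ref{B}(i) and \ref{A} are proved in \S\ref{Curves}. Section \ref{Flips} deals with small modifications and completes the proof of Theorem \ref{B}. Section \ref{Examples} contains an example and a result on fourfolds, and \S\ref{Questions} lists two questions.

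\setcounter{section}{-1}
\section{Notation and Conventions}

\noi (0.1) We work over $\CC$. Varieties are irreducible and projective. Numerical equivalence is written $\equiv$, and the class of a divisor $D$ is $[D]$. The convex cone spanned by $v_1,\dots,v_k$ is denoted $\langle v_1,\dots,v_k\rangle$, and $e_1=(1,0,\dots,0)$.

\noi (0.2) Let $Y$ have dimension $d$. An \emph{admissible flag} is a chain of subvarieties $Y=Y_0\supset Y_1\supset\dots\supset Y_d$, with $Y_i$ of codimension $i$ and non-singular at the point $Y_d$. Successive orders of vanishing attach a vector $\nu(D)\in\QQ^d$ to each effective $\QQ$-Cartier $\QQ$-divisor $D$. This vector is additive in $D$ and depends only on the germ of $D$ at $Y_d$. The global Okounkov body $\Delta(Y)$ is the closed convex cone spanned by all $(\nu(D),[D])$.

We use the following facts from \cite[Theorem 2.3, Proposition 4.1, Theorem 4.5]{LM}. The cone $\Delta(Y)$ projects onto the pseudo-effective cone. Its fibre over the class of a big divisor $D$ is the Okounkov body $\Delta_Y(D)$, which is the closed convex hull of the vectors $\nu(D')/m$ with $D'\in|mD|$. This body has volume $\operatorname{vol}(D)/d!$. On a smooth curve,
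\[
\Delta(Y)=\{(y,\xi)\mid 0\le y\le\deg\xi\}.
\]

\noi (0.3) For a cone $\cC$ of pseudo-effective classes, put
\[
\Delta(Y;\cC)=\Delta(Y)\cap(\RR^d\times\cC).
\]
A linear map from a convex set onto its image is open on relative interiors. Hence the preimage of a dense subset of the image is dense. In particular, if $\cC$ is rational polyhedral and contains a big class, then $\Delta(Y;\cC)$ is the closed convex cone spanned by the $(\nu(D),[D])$ with $D$ effective and $[D]\in\cC$.

\noi (0.4) A \emph{Mori dream space} is a normal $\QQ$-factorial variety $X$ with $\operatorname{Pic}(X)_\QQ=N^1(X)_\QQ$ whose Cox ring is finitely generated. We need the following properties \cite[Proposition 1.11]{HK}.
\begin{enumerate}
\item[(a).] There are finitely many small $\QQ$-factorial modifications $X\dashrightarrow X_i$, among them $X$ itself, and $\Mov(X)=\bigcup\Nef(X_i)$. Each $\Nef(X_i)$ is spanned by finitely many semiample classes.
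\item[(b).] There is a finite set $\mathcal E$ of prime divisors such that every effective divisor is a sum $N+M$ of effective $\QQ$-divisors, with $N$ supported on members of $\mathcal E$ and $[M]\in\Mov(X)$.
\item[(c).] Each facet of $\Nef(X_i)$ defines an \emph{elementary contraction} $X_i\to B$, for which the classes pulled back from $B$ form a hyperplane. The contraction is small if and only if the facet meets the interior of $\Mov(X)$. Otherwise either $\dim B<\dim X$, or the contraction is birational and contracts one prime divisor.
\end{enumerate}
When $\rho(X)=1$, the map to a point counts as an elementary contraction.

\noi (0.5) Let $P\not\equiv0$ be a basepoint-free divisor on a smooth variety of dimension at least two. By a \emph{general divisor of type $P$} we mean an irreducible component $Z$ of a general member of $|P|$. By Bertini's theorems, $Z$ is smooth and meets any dense open set fixed in advance. Moreover $Z\equiv cP$ for some rational $c>0$. Indeed, either the general member is irreducible, or $|P|$ is composed with a morphism to a curve and $Z$ is a fibre.

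\section{Reduction to a Divisor}\label{Reduction}

We first check that, over nef classes, the Okounkov bodies of the divisor in a flag lift to the ambient variety.

\begin{lemma}\label{lift}
Let $Y_\bullet$ be an admissible flag on a variety $Y$ of dimension $d\ge2$. Let $g:W\to Y_1$ be a birational morphism which is an isomorphism over a neighborhood of $Y_d$, and give $W$ the induced flag. If $\xi\in\Nef(Y)$ and $(y,g^*\xi)\in\Delta(W)$, then $((0,y),\xi)\in\Delta(Y)$.
\end{lemma}

\begin{proof}
The pairs $(y,\xi)$ in the statement form a convex set that projects onto $\Nef(Y)$. By (0.3) and homogeneity we may assume that $\xi$ is the class of an ample divisor $D$.

Pulling back sections gives $\Delta_{Y_1}(D|_{Y_1})\subseteq\Delta_W(g^*D)$. Both convex bodies have volume $(D^{d-1}\cdot Y_1)/(d-1)!>0$, so they are equal. For $m\gg0$, every section $s$ of $mD|_{Y_1}$ extends to $Y$, and an extension has valuation $(0,\nu(s))$. Therefore $\{0\}\times\Delta_{Y_1}(D|_{Y_1})\subseteq\Delta_Y(D)$.
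\end{proof}

Now let $X$ be a Mori dream space and $S\subset X$ a prime divisor. Choose a resolution $W\to S$ such that all the induced maps
\[
g_i:W\longrightarrow X_i
\]
are morphisms. Since $X$ is normal and the modifications are small, there is a dense open subset of $S$ over which $W\to S$ is an isomorphism, and along which $X$ is smooth and every $X\dashrightarrow X_i$ is an isomorphism. Let $W^\circ\subseteq W$ be its preimage. An admissible flag on $W$ whose point lies in $W^\circ$ gives an admissible flag on $X$, and on each $X_i$, whose divisor is $S$ or its transform.

\begin{proposition}\label{reduce}
Fix an admissible flag on $W$ whose point lies in $W^\circ$. Suppose that $\cC\subseteq N^1(W)_\RR$ is a cone of pseudo-effective classes containing $g_i^*\Nef(X_i)$ for every $i$. If $\Delta(W;\cC)$ is polyhedral (respectively, rational polyhedral), then so is $\Delta(X)$.
\end{proposition}

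\begin{proof}
Put
\[
K_i=\big\{((0,y),\xi)\ \big|\ \xi\in\Nef(X_i),\ (y,g_i^*\xi)\in\Delta(W;\cC)\big\}.
\]
Let $Q$ be the convex cone spanned by the $K_i$, the vector $(e_1,[S])$, and the vectors $(\nu(E),[E])$ for $E\in\mathcal E$. Then $Q$ is polyhedral (respectively, rational polyhedral), and in particular closed. We show that $Q=\Delta(X)$.

Effective $\QQ$-divisors on $X$ and on $X_i$ correspond, with the same classes and valuations. So $\Delta(X_i)=\Delta(X)$. Lemma \ref{lift} gives $K_i\subseteq\Delta(X_i)$, and hence $Q\subseteq\Delta(X)$.

Conversely, let $D$ be an effective divisor on $X$. Remove $S$ from $D$ and apply (0.4)(b) to what remains. This gives
\[
D=aS+N+M,
\]
where $a\ge0$, $N$ is effective and supported on $\mathcal E$, and $M$ is effective, does not contain $S$, and is nef on some $X_i$. Then $g_i^*M$ is an effective $\QQ$-divisor on $W$ with class in $\cC$, and $\nu(M)=(0,\nu(g_i^*M))$. Thus $(\nu(M),[M])\in K_i$, and $(\nu(D),[D])\in Q$ by additivity.
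\end{proof}

\section{Divisors that Map to Curves}\label{Curves}

\subsection{Cutting by an Extremal Class}
The next lemma allows us to move one step down the flag without any finite generation.

\begin{lemma}\label{pyramid}
Let $W$ be a smooth variety of dimension at least two, with an admissible flag whose divisor $Z$ is smooth and nef. Let $F$ be a rational nef class, possibly zero. Assume that $F+Z$ is big and that $F-tZ$ is not pseudo-effective for any $t>0$. Put $\cC=\langle F,Z\rangle$. Then
\[
\Delta(W;\cC)\ =\ \big\langle(e_1,[Z])\big\rangle+\big\{((0,y),\xi)\ \big|\ \xi\in\cC,\ (y,\xi|_Z)\in\Delta(Z)\big\}.
\]
In particular, $\Delta(W;\cC)$ is polyhedral, or rational polyhedral, whenever $\Delta(Z;\cC|_Z)$ is.
\end{lemma}

\begin{proof}
The right side is closed, because the coefficient of $(e_1,[Z])$ is the first coordinate. It is contained in the left side by Lemma \ref{lift}.

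For the other inclusion we use (0.3). Let $D\equiv aF+bZ$ be effective, with $a,b\ge0$. Write $D=tZ+D'$, where $D'$ is effective and does not contain $Z$. Then $aF+(b-t)Z$ is pseudo-effective, which forces $t\le b$. Hence $[D']\in\cC$, and $\nu(D)=te_1+(0,\nu(D'|_Z))$.
\end{proof}

\begin{proposition}\label{tower}
Let $W$ be a smooth variety of dimension $d\ge1$, let $W^\circ\subseteq W$ be a dense open set, and let $P$ be a basepoint-free divisor. Assume one of the following:
\begin{enumerate}
\item[(a).] $P$ is big and $F=0$;
\item[(b).] $F$ is the pullback of an ample class under a surjection from $W$ to a curve, and $(P^{d-1}\cdot F)>0$.
\end{enumerate}
Then $\Delta(W;\langle F,P\rangle)$ is rational polyhedral for some admissible flag whose point lies in $W^\circ$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$, any point of $W^\circ$ will do, by (0.2).

For $d\ge2$, let $Z$ be a general divisor of type $P$. In both cases $F+Z$ is big. The class $F-tZ$ is not pseudo-effective for $t>0$. This is clear in case (a). In case (b), $F$ and $P$ are nef and $F^2\equiv0$, and
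\[
\big((F-tZ)\cdot F\cdot P^{d-2}\big)=-t\,(Z\cdot F\cdot P^{d-2})<0.
\]
The restrictions of $F$ and $P$ to $Z$ again satisfy (a) or (b), and $Z$ meets $W^\circ$. Apply the inductive hypothesis to $Z$, and then Lemma \ref{pyramid}.
\end{proof}

\subsection{Varieties without Small Modifications}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\pi:X\to B$ be an elementary contraction and $S$ a prime divisor with $\dim\pi(S)\le1$. Let $g:W\to S$ be a resolution, and put $\cC=g^*\Nef(X)$. Since $X$ is its own only small $\QQ$-factorial modification, Proposition \ref{reduce} reduces us to finding a flag on $W$, with point in $W^\circ$, for which $\Delta(W;\cC)$ is rational polyhedral.

The cone $\cC$ contains no line and is spanned by finitely many basepoint-free classes. Its relative interior consists of pullbacks of ample classes, which are big. The hyperplane $\pi^*N^1(B)_\RR$ restricts on $W$ to a space of dimension at most one, because $\dim\pi(S)\le1$. Therefore $\dim\cC\le2$.

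If $\dim\cC=1$, apply Proposition \ref{tower}(a).

If $\dim\cC=2$, then $\pi(S)$ is a curve and $d=\dim W\ge2$. Let $F\in\cC$ be the pullback of an ample class on $B$. It is non-zero and not big, so it spans an edge of $\cC$. Let $P$ be a basepoint-free divisor spanning the other edge. The class $F+P$ is nef and big, so it is big on the components of a general fibre of $W\to\pi(S)$. Hence
\[
(P^{d-1}\cdot F)=\big((F+P)^{d-1}\cdot F\big)>0,
\]
and Proposition \ref{tower}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Take any elementary contraction $\pi:X\to B$. By (0.4)(c) it is not small. If $\pi$ is birational, let $S$ be its exceptional divisor. If $\dim B=2$, let $S$ be a component of the pullback of a very ample curve on $B$. If $\dim B\le1$, let $S$ be any prime divisor. In each case $\dim\pi(S)\le1$, so Theorem \ref{C} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
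A smooth Fano variety is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, and all of its extremal rays are $K_X$-negative. By Mori \cite{Mori}, the contraction of such a ray on a smooth threefold is never small. So every facet of $\Nef(X)$ lies in the boundary of the convex cone $\Mov(X)$, and the two cones coincide. Now apply Theorem \ref{B}(i).
\end{proof}

\section{Threefolds with Small Modifications}\label{Flips}

When $X$ has flips, the surface $W$ is blown up at the points where $S$ meets the flipping curves. The cones $g_i^*\Nef(X_i)$ then no longer lie in a plane. We will show that the extra classes can be absorbed by a configuration of curves orthogonal to a nef class.

\subsection{A Lemma on Surfaces}

\begin{lemma}\label{surface}
Let $W$ be a smooth surface, $Z\subset W$ a smooth irreducible curve, and $N_1,\dots,N_q$ irreducible curves. Suppose that there is a nef class $A$ with
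\[
(A\cdot Z)>0,\qquad (A\cdot N_j)=0\quad(1\le j\le q).
\]
Let $x\in Z$ be a point lying on no $N_j$, and put $\cC=\langle Z,N_1,\dots,N_q\rangle$. If $\cC$ contains a big class, then $\Delta(W;\cC)$ is rational polyhedral for the flag $W\supset Z\supset\{x\}$.
\end{lemma}

\begin{proof}
A class in $\cC$ is nef exactly when it is non-negative on $Z$ and on each $N_j$. So $\cC^+=\cC\cap\Nef(W)$ is rational polyhedral. Let $Q$ be the rational polyhedral cone spanned by $(e_1,[Z])$, the vectors $(0,[N_j])$, and the set
\[
\big\{((0,y),\xi)\ \big|\ \xi\in\cC^+,\ 0\le y\le(\xi\cdot Z)\big\}.
\]
Lemma \ref{lift} shows that $Q\subseteq\Delta(W;\cC)$.

For the converse we use (0.3). Let $D$ be an effective divisor with $D\equiv aZ+\sum b_jN_j$, where $a$ and the $b_j$ are non-negative rational numbers. Write $D=tZ+D'$, where $D'$ is effective and does not contain $Z$. Intersecting $D'$ with $A$ gives $t\le a$. Thus $D'$ is numerically equivalent to the effective $\QQ$-divisor
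\[
D_0=(a-t)Z+\sum b_jN_j.
\]

Let $N$ be the negative part of the Zariski decomposition of this class. Every effective $\QQ$-divisor in the class contains $N$, so $N\le D'$ and $N\le D_0$. Hence $N$ is supported on the $N_j$.

The nef divisor $P=D'-N$ is effective and does not contain $Z$. Its class is $[D_0-N]$, which lies in $\cC^+$. Finally $\nu(P)=(0,\ord_x(P|_Z))$, and $\ord_x(P|_Z)\le(P\cdot Z)$. The decomposition $D=tZ+N+P$ now shows that $(\nu(D),[D])\in Q$.
\end{proof}

\subsection{Proof of Theorem \ref{B}(ii) and (iii)}
By case (i) we may assume that $\rho(X)\ge2$. Under either hypothesis, $\Mov(X)$ is a pyramid over a facet $\Phi$. In case (ii), $\Phi$ is one of its two edges. Let $H_1,\dots,H_r$ span the extremal rays of $\Phi$, and let $H$ span the remaining ray.

Choose a smooth threefold $\widetilde X$ with birational morphisms $p_i:\widetilde X\to X_i$ for all $i$. Since the modifications are small, all the $p_i$ contract the same prime divisors. We call these \emph{exceptional}.

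Each rational movable class is semiample on some $X_i$. After scaling, we may therefore pull $H_1,\dots,H_r,H$ back from such models to obtain basepoint-free divisors $M_1,\dots,M_r,M$ on $\widetilde X$.

Let $\xi\in\Nef(X_i)$ be a rational class, and write $\xi=\sum a_kH_k+bH$ with rational $a_k,b\ge0$. The nef divisor $\sum a_kM_k+bM$ pushes forward to $\xi$. By the negativity lemma \cite[Lemma 3.39]{KM},
\begin{equation}\label{neg}
p_i^*\xi\ \equiv\ \sum a_kM_k+bM+G,\qquad G\ \text{effective and exceptional}.
\end{equation}

The facet $\Phi$ contains a facet of the nef cone of one of the models, which we call $X_0$. Let $\pi:X_0\to B$ be the corresponding elementary contraction. It is not small, and $\dim B\ge1$. Let $H_0$ be the pullback of a very ample divisor on $B$. Its class lies in the relative interior of $\Phi$. Put $M_0=p_0^*H_0$, and let $W\subset\widetilde X$ be a general divisor of type $M_0$. Then $W$ is a resolution of a prime divisor $S\subset X$, and we are in the setting of Proposition \ref{reduce} with $g_i=p_i|_W$.

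\emph{Claim.} There are a nef class $A\not\equiv0$ on $W$ and finitely many irreducible curves $N_j\subset W$ with $(A\cdot N_j)=0$, such that the cone spanned by the $N_j$ contains each $M_k|_W$ for $1\le k\le r$ and the restriction of each exceptional divisor.

In every case $A$ will be the pullback of a nef class $L$ on $X_0$. If $G$ is an exceptional prime divisor, then $\dim p_0(G)\le1$, and so
\[
(p_0^*L\cdot M_0\cdot G)=0.
\]
Therefore $A$ has degree zero on every component of $G|_W$. We include all these components among the $N_j$. It remains to choose $L$ and to deal with the $M_k$.

Suppose first that $\dim B\le2$. For each $k$, the class $mH_0-H_k$ is effective for suitable large $m$. Hence the ratios of sections of $H_k$ are also ratios of sections of a multiple of $H_0$, so they are rational functions on $B$. It follows that $M_k$ is numerically trivial on a general fibre of $\widetilde X\to B$.

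If $\dim B=1$, then $W$ is such a fibre and $M_k|_W\equiv0$. We take $L$ to be ample.

If $\dim B=2$, we take $L=H_0$. Then $W$ maps onto a general very ample curve in $B$, and $A$ is a positive multiple of a general fibre $\Gamma$ of this map. The nef class $M_k|_W$ has degree zero on $\Gamma$. By the Hodge index theorem it is a non-negative multiple of $\Gamma$. We add $\Gamma$ to the $N_j$.

Suppose finally that $\dim B=3$. Then $H_0$ is big, so we are in case (ii). Thus $r=1$, and we may take $H_1=H_0$ and $M_1=M_0$. Let $E\subset X_0$ be the divisor contracted by $\pi$. On the curves contracted by $\pi$, the divisor $E$ is negative and $H_0$ is zero. The class $H$ is positive on them, because the ample classes of $X_0$ are positive combinations of $H_0$ and $H$. So $E\equiv aH_0-bH$ with $b>0$, and $a>0$ because $E$ is effective. On $\widetilde X$ this gives
\begin{equation}\label{div}
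aM_0\ \equiv\ bM+G',
\end{equation}
where $G'$ is supported on the exceptional divisors and the strict transform $\widetilde E$ of $E$. All of these are contracted by $\widetilde X\to B$, and $-G'$ is nef over $B$. By the negativity lemma $G'$ is effective.

Take $L=H_0$. Since $(M_0^2\cdot\widetilde E)=0$, we may add the components of $\widetilde E|_W$ to the $N_j$. In this last case the Claim is to be read with \eqref{div} in place of its assertion about $M_1$: the class $M_1|_W$ lies in the cone spanned by the $N_j$ \emph{together with} $M|_W$. This is all that is used below.

Now put
\[
\cC=\langle M|_W,\ N_1,\dots,N_q\rangle.
\]
By \eqref{neg} and the preceding discussion, $\cC$ contains $g_i^*\Nef(X_i)$ for every $i$. In particular it contains a big class. A non-zero nef class on a surface is positive on every big class, and $A$ vanishes on the $N_j$. Hence $(A\cdot M|_W)>0$.

Let $Z\subset W$ be a general divisor of type $M|_W$, and let $x\in Z$ be a general point. Then $\cC=\langle Z,N_1,\dots,N_q\rangle$, and $x$ lies in $W^\circ$ and on no $N_j$. Lemma \ref{surface} shows that $\Delta(W;\cC)$ is rational polyhedral. Proposition \ref{reduce} completes the proof. \qed

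\section{Examples}\label{Examples}

\subsection{A Divisor of Bidegree $(2,2)$}
Let $X\subset\PP^2\times\PP^2$ be a smooth divisor of bidegree $(2,2)$, and let $h_1,h_2$ be the two hyperplane classes. They span both the nef and the effective cone. The construction of \S\ref{Curves} takes for $S$ a general member of $|h_1|$, and for the curve the intersection of $S$ with a general member of $|h_2|$. It gives
\[
\Delta(X)=\Big\{\big((t_1,t_2,y),\,ah_1+bh_2\big)\ \Big|\
\begin{array}{l}0\le t_1\le a,\quad 0\le t_2\le b,\\ 0\le y\le2(a-t_1)+2(b-t_2)\end{array}\Big\}.
\]
The fibre over $ah_1+bh_2$ has volume $a^2b+ab^2=(ah_1+bh_2)^3/6$, in agreement with (0.2). The curve in this flag is elliptic, so it is not a Mori dream space.

\subsection{Fourfolds of Picard Number Two}
If rationality is not required, the method reaches one dimension further.

\begin{proposition}\label{four}
Let $X$ be a four-dimensional Mori dream space of Picard number two on which every movable divisor is nef. Then $\Delta(X)$ is polyhedral for some admissible flag.
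\end{proposition}

\begin{proof}
Let $\pi:X\to B$ be an elementary contraction. As in the proof of Theorem \ref{B}(i), there is a prime divisor $S$ with $\dim\pi(S)\le2$. By Theorem \ref{C} we may assume that $\dim\pi(S)=2$.

Let $W\to S$ be a resolution. Let $F$ and $P$ be the pullbacks of basepoint-free generators of $\Nef(X)$, with $F$ coming from $B$. Then $F^3=0$, and $(F^2\cdot P)>0$ because $F+P$ is nef and big. Let $Z$ be a general divisor of type $P$. Intersecting with $F^2$ shows that $F-tZ$ is not pseudo-effective for $t>0$.

By Proposition \ref{reduce} and Lemma \ref{pyramid}, it suffices to make $\Delta(Z;\cC)$ polyhedral, where $\cC=\langle F|_Z,P|_Z\rangle$. Note that $F|_Z$ is big. If $P|_Z\equiv0$, apply Proposition \ref{tower}(a).

Otherwise let $C\subset Z$ be a general divisor of type $P|_Z$, and complete the flag with a general point of $C$. We assert that $\Delta(Z;\cC)$ is the cone $Q$ spanned by
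\[
(e_1,[C]),\qquad \big\{((0,y),\xi)\mid\xi\in\cC,\ 0\le y\le(\xi\cdot C)\big\},\qquad \Delta_Z(F|_Z)\times\{[F|_Z]\}.
\]
The Okounkov body of a big divisor on a smooth surface is a polygon \cite[Theorem B]{KLM}, so $Q$ is polyhedral. Lemma \ref{lift} gives $Q\subseteq\Delta(Z;\cC)$.

Conversely, let $D\equiv aF|_Z+bC$ be effective, with $a,b\ge0$, and let $t$ be the coefficient of $C$ in $D$. If $t\le b$, then $D-tC$ has class in $\cC$ and does not contain $C$. If $t>b$, then $D-bC$ is effective of class $aF|_Z$. In both cases $(\nu(D),[D])\in Q$, and we conclude by (0.3).
\end{proof}

\section{Questions and Open Problems}\label{Questions}

Each use of Lemma \ref{pyramid} lowers by one the dimension of the fibres of the morphism defined by $F$. Once that morphism is generically finite, we no longer know where the effective cone ends. The following Fano varieties have one-dimensional general non-trivial fibres for both of their contractions, so they are a natural next test.

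\begin{question}
Let $X\subset\PP^n\times\PP^n$ be the intersection of $n$ general divisors of bidegree $(1,1)$, with $n\ge4$. Is $\Delta(X)$ rational polyhedral for some admissible flag?
\end{question}

\noi For $n=3$ the answer is yes, by Theorem \ref{A}. For $n=4$, Proposition \ref{four} gives a polyhedral cone but says nothing about its rationality.

In dimension three, the remaining difficulty comes from flips when the movable cone is not of the shape allowed in Theorem \ref{B}.

\begin{question}
Does Theorem \ref{A} extend to all $\QQ$-factorial Fano threefolds with log terminal singularities?
\end{question}

\end{document}
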